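# Nonlinear coherent consensus is optimal for the estimation and classification of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent consensus, due to Ruiz, Luongo, Ramos-Calderer and Latorre, adds the phases of $n$ imperfect gates on an entangled state. Its guarantee holds only while the sum does not wrap around the circle, and it has no converse. We give a circuit that sums any bounded trigonometric polynomial of the phases, without bias or wrapping. We prove that this primitive is optimal for every ensemble: one explicit divergence fixes the number of gates needed for classification, up to a universal constant and a factor of two in calls per gate. For symmetric noise of variance at most $\sigma^2$, with $m$ calls per gate and failure probability $\delta$, the optimal estimation error is $\Theta\big(\sigma\sqrt{\ln(1/\delta)/n}+\ln(1/\delta)/(nm)\big)$ on the whole circle. For uniform noise we determine the optimal error for all $m\ge\log_2 n$. It falls below the $\sigma/\sqrt n$ floor of the original method by an unbounded factor, even with too few calls to resolve the disagreement between individual gates.

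## I. Introduction

An ensemble of quantum classifiers is limited both by disagreement among its members and by the cost of reading them out. Ruiz et al. [1] model the members as gates $U_{\phi_j}=\mathrm{diag}(1,e^{i\phi_j})$ with $\phi_j=\phi+\gamma_j$. The perturbations $\gamma_j$ are i.i.d., symmetric, bounded by $a$, of variance $\sigma^2$, and fixed once drawn. A Greenberger–Horne–Zeilinger (GHZ) state collects $\sum_j\phi_j$ on one qubit.

Let $\phi_{\min}\le|\phi|\le\phi_{\max}$ and $\eta=\epsilon\phi_{\min}$. The main theorem of Ref. [1] states that $m$ shots give relative error $\epsilon$ with probability $1-\delta$ if

$$
n\ge\Big(\frac{8\sigma^2}{\eta^2}+\frac{4a}{3\eta}\Big)\ln\frac4\delta,\qquad
m\ge\frac{128}{n^2\eta^2}\ln\frac8\delta,\qquad
n(\phi_{\max}+a)<\frac{\pi}{1+\epsilon}. \tag{1}
$$

These conditions can contradict each other. The experiments of Ref. [1] use $\phi=10^{-2}$ and uniform noise with $a=5\times10^{-3}$. At $\epsilon=\delta=5\%$, the first condition then requires $n>1200$ and the third $n<200$. Moreover, a sum of phases estimates their average, whose error is $\sigma/\sqrt n$ however many shots are taken.

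In this work we determine what an arbitrary quantum protocol can learn from such an ensemble. We replace $\sum_j\phi_j$ by $\sum_jf(\phi_j)$ for a function $f$ of our choice (Lemma 1). The best choice of $f$ is optimal for any classification problem (Theorem 1), and for estimating any affine target over a convex class of ensembles (Theorem 2). We then replace Eq. (1) by matching upper and lower bounds with no restriction on the phase (Theorem 3). Finally, we find the sharp rate for uniform noise (Theorem 4).

### Previous work

Robust phase estimation removes wrapping by combining several scales [2,3]. For inhomogeneous fields, binary search with GHZ states reaches the Heisenberg limit when $n\sigma^2=o(1)$ [4]. The $\ln(1/\delta)$ lower bound for a perfect gate is due to Mande and de Wolf [5], whose polynomial argument we reuse. Theorem 3 is our result closest to these techniques.

The idea of converting signals to phases by quantum signal processing and then adding them appears in coherent Pauli summation [6] and parallel amplitude estimation [7]. Mean estimation from non-identical oracles is treated in Ref. [8]. In Refs. [7,8] the conversion is approximate and costs logarithmically many calls per oracle. Lemma 1, for phase gates, is exactly unbiased and has no such overhead. It combines a von Neumann pointer with known polynomial state preparation [9,10].

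Sensing of random phases is studied in Ref. [11]. For one gate, the best classifier solves a semidefinite program over bounded trigonometric polynomials [12]. Theorem 1 reduces the problem for any number of gates to an optimization over one univariate polynomial. Channel metrology gives the asymptotic Fisher information [13], whereas our bounds hold at finite $n$ and for composite hypotheses.

When the phases are known exactly, the role of the Hellinger distance in testing is classical [14]. So is the passage from tests to estimators by a modulus of continuity and binary search, due to Donoho and Liu [15], which we follow in Theorem 2. To our knowledge, Lemma 1, the divergence below, and Theorems 1, 2 and 4 are new.

## II. Nonlinear coherent consensus

### Quantum circuits

A *protocol with $m$ calls* is any quantum algorithm that calls each of the $n$ gates at most $m$ times in every run. Ancillas, measurements, adaptivity, and controlled or inverse calls are allowed. The $m$ shots of Ref. [1] form such a protocol.

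Let $\mathcal T_m$ be the real trigonometric polynomials of degree at most $m$, and let $\|f\|=\max|f|$. The symbols $\lesssim$, $\asymp$, $O$ and $\Theta$ hide universal constants.

Fix $f\in\mathcal T_m$ with $\|f\|\le1$. By the Fejér–Riesz theorem, $1-f(x)^2=|p(z)|^2$ for a polynomial $p$ of degree at most $2m$ in $z=e^{ix}$. For $s\in[-1,1]$, define the qutrit state

$$
v(s,x)=\frac1{\sqrt2}\Big(z^m\big(1+isf(x)\big),\ \ z^m\sqrt{1-s^2}\,f(x),\ \ p(z)\Big). \tag{2}
$$

The circuit has three steps.

1. Prepare a pointer with wavefunction $\psi(s)=\frac{\sqrt{15}}4(1-s^2)$ on $[-1,1]$, and zero elsewhere.
2. Controlled on $s$, use gate $j$ to prepare $v(s,\phi_j)$, for each $j$.
3. Measure $Y=-2i\partial_s$ on the pointer.

**Lemma 1 (Coherent summation).** *The circuit calls each gate at most $2m$ times. For all phases $\phi_1,\dots,\phi_n$,*

$$
\mathbb E\,Y=\sum_{j=1}^nf(\phi_j),\qquad \operatorname{Var}Y=10+\frac32\sum_{j=1}^nf(\phi_j)^2 .
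$$

### Accuracy versus precision

Measuring each gate separately, with a $\pm1$ outcome of mean $f(\phi_j)$, gives variance $\sum_j(1-f(\phi_j)^2)$. This is close to $n$ when $f$ is small on the ensemble. Lemma 1 replaces that $n$ by a constant. For independent random phases, the law of total variance gives

$$
\operatorname{Var}Y\le10+\frac52\sum_j\mathbb E f(\phi_j)^2. \tag{3}
$$

A good $f$ therefore separates the hypotheses while remaining small on both.

**Definition 1 (Degree-limited divergence).** For families $\mathcal P,\mathcal Q$ of probability laws on the circle, let

$$
\Delta_m(\mathcal P,\mathcal Q)=\max_{f\in\mathcal T_m,\ \|f\|\le1}\ \inf_{P\in\mathcal P,\,Q\in\mathcal Q}\Big\{\mathbb E_Qf-\mathbb E_Pf-\mathbb E_Pf^2-\mathbb E_Qf^2\Big\}.
$$

For a single pair of laws, pointwise maximization over unrestricted $f$ gives

$$
\Delta_m(P,Q)\le\frac14\int\frac{(dP-dQ)^2}{dP+dQ}\le\frac12. \tag{4}
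$$

The middle expression is Le Cam's divergence, which is equivalent to the squared Hellinger distance. Thus $\Delta_m$ is a version of that distance restricted to degree $m$.

### Learning and theoretical guarantees

**Theorem 1 (Optimal classification for every ensemble).** *Let the phases be independent, with laws that lie either all in $\mathcal P$ or all in $\mathcal Q$. Consider deciding which, with error probability at most $1/4$.*

1. *With $2m$ calls, $n\ge16/\Delta_m(\mathcal P,\mathcal Q)$ gates suffice.*
2. *With $m$ calls, every protocol needs $n\ge1/\big(4\pi^2\Delta_m(\mathcal P,\mathcal Q)\big)$ gates. For convex families this holds even if the phases are promised to be i.i.d.*

*Statement 1 is false, for every $m$ and with any constant in place of $16$, if $2m$ is replaced by $2m-1$.*

No symmetry, boundedness or moment assumption is made. The same is true of the next result, in which the target could be, for example, the mean phase of an ensemble supported on an interval.

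**Theorem 2 (Optimal estimation over convex classes).** *Let the phases be i.i.d. with an unknown law in a convex class $\mathcal C$. Let $\theta$ be a real affine functional on $\mathcal C$, and put*

$$
\omega=\sup\{\theta(Q)-\theta(P):\ P,Q\in\mathcal C,\ \Delta_m(P,Q)\le1/n\}.
$$

*A protocol with $2m$ calls estimates $\theta$ to error $O(\omega)$ with probability $3/4$. No protocol with $m$ calls guarantees an error smaller than $\omega/80$ with that probability.*

We now return to the model $\phi_j=\phi+\gamma_j$. Errors in $\phi$ are measured along the circle, and the factor of two in calls is absorbed in the constants.

**Theorem 3 (Optimal error for imperfect phase gates).** *Let $\sigma\le1$, $m\ge2$, $\delta\le1/8$, $L=\ln(1/\delta)$ and $n\ge9L$. Let $\phi$ be arbitrary, and let the $\gamma_j$ be independent and symmetric, with unknown laws of variance at most $\sigma^2$. The smallest error that a protocol with $m$ calls can guarantee with probability $1-\delta$ is*

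$$
\Theta\Big(\sigma\sqrt{\frac Ln}+\frac{L}{nm}\Big).
$$

*The lower bound already holds for i.i.d. perturbations bounded by $\sigma$.*

All proofs are in Appendix A. Setting the error to $\eta=\epsilon\phi_{\min}$ gives the replacement for Eq. (1).

**Corollary 1 (Relative error and sign).** *In the setting of Theorem 3, let $\epsilon<1$ and $\phi_{\min}\le|\phi|<\pi-\eta$. For a universal constant $C$, the conditions*

$$
n\ge C\Big(1+\frac{\sigma^2}{\eta^2}\Big)L,\qquad m\ge\frac{CL}{n\eta}
$$

*give $|1-\widehat\phi/\phi|\le\epsilon$, and hence the correct sign, with probability $1-\delta$.*

The upper limit on $n$ and the dependence on $a$ have disappeared. The number of calls per gate drops from order $(n\eta)^{-2}$ to order $(n\eta)^{-1}$. Since Eq. (1) forces $n\eta<\pi$, this is an improvement, up to constants, throughout its range.

**Remark 1.** Equation (1) also permits $n<9L$, but only if $a=O(\eta)$. In that case, split the calls into $\lceil8L\rceil$ batches, each making $\Theta(nm/L)$ calls to a single gate. Standard phase estimation on each batch, combined by Fact 3 below, has error $O(a+L/(nm))$. So the improved bound on $m$ holds there too.

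## III. The uniform ensemble

Theorem 3 concerns the worst noise law. For a known law, a nonlinear $f$ can do much better than the average of the phases. We solve the case used in the experiments of Ref. [1].

**Theorem 4 (Optimal error for uniform noise).** *Let the $\gamma_j$ be i.i.d. uniform on $[-a,a]$, with $0<a\le1$ known, and let $m\ge\max(2,\log_2n)$. Put $b=ma$. Let $d$ be the largest positive integer such that*

$$
\Big(2+\frac db\Big)^d\le\frac n{1+b},
$$

*or $d=1$ if there is none. The smallest error that a protocol with $m$ calls can guarantee for all $\phi$ with probability $3/4$ is $\Theta(\eta_{\rm U})$, where*

$$
\eta_{\rm U}=\frac1{nm}+\frac an+\frac a{\sqrt{n\,d\,(d+b)}} .
$$

For large $n$, this gives the following regimes.

| Calls per gate | Order of the optimal error |
|---|---|
| $ma\le n^{-1/2}$ | $1/(nm)$ |
| $ma=1$ | $a\ln\ln n/(\sqrt n\,\ln n)$ |
| $\log_2n\le ma\le n$ | $\sqrt{a/\big(nm\ln(2+n/(ma))\big)}$ |
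| $ma\ge n$ | $a/n$ |

The average of the phases has error $a/\sqrt{3n}$, so the last three rows beat it by unbounded factors. The last row is the classical rate for exactly known phases. In the second row, the resolution $1/m$ of one gate is as coarse as the whole spread of the ensemble.

The gain comes from a polynomial whose peak at the edge of the noise distribution is much narrower than $1/m$. Such a polynomial must be far larger outside the support than on it. After normalization it is tiny on the ensemble, which is where Lemma 1 is most precise.

### The cost of nonlinear consensus

The circuit is deeper than that of Ref. [1], since it calls each gate up to $m$ times in sequence. Different gates can run in parallel once $s$ is copied into a many-level GHZ state. Depth is not needed to remove the wrapping condition.

**Corollary 2 (Shallow circuits).** *Assume the noise model of Theorem 3. Using $\lfloor m/2\rfloor$ separate shots, each calling every gate at most twice, one can estimate any $\phi$ to error $O\big(\sigma/\sqrt n+1/(n\sqrt m)\big)$ with probability $3/4$.*

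This is the rate of Ref. [1] at fixed confidence, now valid for every $n$ and $\phi$.

## IV. Conclusions

For independent imperfect phase gates, summing one well-chosen polynomial coherently classifies as well as any quantum protocol, up to constants and a doubling of the calls. Binary search over such tests gives optimal estimators for convex classes, for symmetric noise of bounded variance, and for uniform noise.

These results count calls and assume ideal control operations. The constants are not optimized, and we make no claim about present hardware. For an arbitrary known noise law, Theorem 1 gives a lower bound on the error in $\phi$, but we do not prove that an estimator always attains it.

## Appendix A: Proofs of the theorems

### 1. Preliminaries

**Fact 1 (Polynomial inequalities [16]).**

1. If $f\in\mathcal T_m$, then $\|f^{(l)}\|\le m^l\|f\|$.
2. If a real polynomial $p$ of degree at most $N$ has $|p|\le1$ on $[-1,1]$, then $|p(y)|\le\cosh(N\operatorname{arcosh}y)$ for $y\ge1$.
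3. On any interval, the maximum modulus of a polynomial of degree less than $D$ is at most $D$ times its root mean square.

Item 3 follows from the Legendre expansion, Cauchy–Schwarz, and $\sum_{l<D}(2l+1)=D^2$.

**Fact 2 (Polynomial state preparation [9,10]).** If $v(z)=\sum_{l=0}^Dv_lz^l$ is a unit vector for all $|z|=1$, then $v(e^{ix})$ can be prepared, including its phase, with $D$ calls to $U_x$.

*Proof.* For $D\ge1$, the coefficient of $z^D$ in $\langle v,v\rangle=1$ gives $\langle v_0,v_D\rangle=0$. Let $\Pi$ project onto the span of $v_D$. Then $(1-\Pi+z^{-1}\Pi)v$ is a unit polynomial of degree at most $D-1$. The unitary $1-\Pi+z\Pi$ costs one call: flag $\Pi$ on an ancilla, call $U_x$ on it, and erase the flag. Now use induction. ∎

**Fact 3 (Amplification).** If $B$ independent trials each succeed with probability at least $3/4$, more than half succeed except with probability $e^{-B/8}$, by Hoeffding's inequality. If success means estimating within $r$, any estimate within $2r$ of more than half of the estimates then has error at most $3r$.

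**Fact 4 (Polynomial method [17]).** In a protocol with $m$ calls, the probability $A(\phi_1,\dots,\phi_n)$ of any event lies in $\mathcal T_m$ in each variable. Indeed, for each measurement record the amplitudes are, up to a common phase, polynomials of degree at most $m$ in each $e^{i\phi_j}$.

### 2. Proof of Lemma 1

The squared norm of Eq. (2) is $\frac12[1+s^2f^2+(1-s^2)f^2+1-f^2]=1$, and its entries have degree at most $2m$ in $z$. Fact 2 prepares it with $2m$ calls. Only the operations between the calls depend on $s$.

Write $v_j=v(s,\phi_j)$ and $f_j=f(\phi_j)$. Differentiation gives

$$
\langle v_j,-i\partial_sv_j\rangle=\tfrac12\big[(1-isf_j)f_j+isf_j^2\big]=\frac{f_j}2,\qquad
\|\partial_sv_j\|^2=\frac{f_j^2}{2(1-s^2)} .
$$

Hence $-i\partial_sv_j=\frac12f_jv_j+r_j$, where $r_j\perp v_j$ and $\|r_j\|^2=f_j^2\big(\frac1{2(1-s^2)}-\frac14\big)$.

The final state $\Psi(s)=\psi(s)\bigotimes_jv_j$ is absolutely continuous, vanishes at $s=\pm1$, and has a square-integrable derivative. It satisfies

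$$
\Big(-i\partial_s-\frac12\sum_jf_j\Big)\Psi=-i\psi'\bigotimes_jv_j+\psi\sum_jv_1\otimes\cdots\otimes r_j\otimes\cdots\otimes v_n .
$$

The $n+1$ terms on the right are orthogonal for each $s$. The inner product with $\Psi$ is $-i\int\psi\psi'=0$, which proves the formula for the mean. Since $\int\psi'^2=5/2$ and $\int\psi^2/(1-s^2)=5/4$, the squared norm is $\frac52+\frac38\sum_jf_j^2$. Multiplying by four gives the variance. ∎

A finite pointer suffices for all our applications. The function $\Psi$ is jointly continuous in $s$ and the phases. Replacing it by a normalized step function on a fine grid therefore changes every probability arbitrarily little, uniformly in the phases. We use $Y$ only in the following test, whose error bound has slack.

### 3. Proof of Theorem 1

*Upper bound.* Let $f$ attain $\Delta=\Delta_m(\mathcal P,\mathcal Q)$. Put

$$
\alpha=\inf_{Q\in\mathcal Q}\mathbb E_Q(f-f^2),\qquad\beta=\inf_{P\in\mathcal P}\mathbb E_P(-f-f^2),
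$$

so that $\alpha+\beta=\Delta$. Answer $\mathcal Q$ if $Y>n(\alpha-\beta)/2$.

Let $W=\sum_j\mathbb Ef(\phi_j)^2$. Under either hypothesis, $\mathbb EY$ lies on the correct side of the threshold, at distance at least $n\Delta/2+W$. By Eq. (3) and Chebyshev's inequality, the error probability is at most

$$
\frac{10+\frac52W}{(n\Delta/2+W)^2}\le\frac{40}{(n\Delta)^2}+\frac5{4n\Delta}.
$$

This is below $0.24$ when $n\Delta\ge16$.

*Lower bound for a pair.* Let $\Delta=\Delta_m(P,Q)$, and let $A$ be the acceptance probability of a protocol with $m$ calls. We claim that

$$
\mathbb E_{Q^n}A-\mathbb E_{P^n}A\le\pi\sqrt{n\Delta}. \tag{A1}
$$

We may assume $n\Delta\le1$. For $0<\tau<1$, draw the phases i.i.d. from $P_\tau=(1-\tau)P+\tau Q$. Let $\bar A(\tau)$ be the mean of $A$, and let $A_j(x)$ be its mean with $\phi_j$ fixed to $x$. Define

$$
g=\frac1n\sum_j\big(A_j-\bar A(\tau)\big).
$$

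By Fact 4, $g\in\mathcal T_m$ and $\|g\|\le1$. The product rule gives $\bar A'(\tau)=n(\mathbb E_Qg-\mathbb E_Pg)$.

The variables $A_j(\phi_j)-\bar A$ are projections of $A-\bar A$ onto mutually orthogonal subspaces. By Jensen's and Bessel's inequalities,

$$
\mathbb E_{P_\tau}g^2\le\frac1n\sum_j\mathbb E_{P_\tau}(A_j-\bar A)^2\le\frac{\operatorname{Var}A}n\le\frac1{4n}.
$$

Therefore $\mathbb E_Pg^2+\mathbb E_Qg^2\le1/(4n\tau(1-\tau))$. Inserting $f=\lambda g$ in Definition 1 gives

$$
\bar A'(\tau)\le\frac{n\Delta}\lambda+\frac\lambda{4\tau(1-\tau)},\qquad0<\lambda\le1 .
$$

Take $\lambda=2\sqrt{n\Delta\tau(1-\tau)}\le1$, or let $\lambda\to0$ if $\Delta=0$. Then $\bar A'(\tau)\le\sqrt{n\Delta/(\tau(1-\tau))}$, which integrates to Eq. (A1).

*Lower bound for families.* Passing to convex hulls does not change $\Delta_m$. A successful protocol also succeeds on i.i.d. phases from any mixture, since these form a mixture of allowed instances. So we may assume that the families are convex.

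The objective in Definition 1 is concave in $f$, which ranges over a compact convex set. It is affine in finitely many moments of $(P,Q)$. The minimax theorem [18] gives

$$
\Delta_m(\mathcal P,\mathcal Q)=\inf_{P\in\mathcal P,\,Q\in\mathcal Q}\Delta_m(P,Q). \tag{A2}
$$

For every pair, a successful protocol makes the left side of Eq. (A1) at least $1/2$. This proves statement 2.

*The factor of two.* Let $P$ be uniform on the $2m$ zeros of $\sin mx$. Let $Q=(1-\xi)P+\xi S$, where $0<\xi\le1/2$ and $S$ is uniform on the $m$ points with $\sin mx=1$. The choice $f=\frac12\sin mx$ gives $\Delta_m(P,Q)\ge\xi/4$.

Up to order $2m-1$, the laws $P$ and $Q$ have the Fourier coefficients of the densities $1/2\pi$ and $(1+2\xi\sin mx)/2\pi$. By Fact 4, a protocol with $2m-1$ calls behaves as it would on these densities. Their divergence is at most $\xi^2/2$ by Eq. (4). Such a protocol thus needs $\Omega(\xi^{-2})$ gates. Now let $\xi\to0$. ∎

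### 4. Proof of Theorem 2

**Lemma 2 (Bisection).** *Suppose that a real parameter $\theta$ is known to within $r\le Cn\eta$. Suppose that for all $c$ and all $t\in[\eta,r/4]$, the families with $\theta-c\in[-4t,-t]$ and with $\theta-c\in[t,4t]$ have $\Delta_m\ge t/(Cn\eta)$ whenever both are nonempty. Then at most $n/2$ gates, with $2m$ calls each, determine $\theta$ to within $K\eta$ with probability $0.9$. Here $K$ depends only on $C$.*

*Proof.* Maintain $|\theta-c|\le4t$, starting from $t=r/4$. Test the two families on fresh gates by Theorem 1; if one is empty, no test is needed. Discarding the rejected interval leaves an interval of radius $5t/2$, so we recenter and replace $t$ by $5t/8$. If $\theta$ lies in neither family's interval, both answers are safe. Stop when $4t\le K\eta$, where $K\ge4$.

Number the tests $i=0,1,\dots$ backward from the last, so that $t_i\ge(8/5)^iK\eta/4$. Use Fact 3 to reduce the failure probability of test $i$ to $2^{-i}/20$. Since $t_i\le Cn\eta$, this test needs $O\big((i+1)Cn\eta/t_i\big)$ gates. The total is $O(Cn/K)$, which is at most $n/2$ for large $K$. ∎

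The function $\Delta_m(P,Q)$ is convex in $Q$ and vanishes at $Q=P$. Replacing $Q$ by $(1-\lambda)P+\lambda Q$ therefore multiplies it by at most $\lambda$, and multiplies the gap in $\theta$ by exactly $\lambda$. It follows that

$$
\theta(Q)-\theta(P)\le\omega\max\{1,\ n\Delta_m(P,Q)\}.
$$

By Eq. (4), $\theta$ ranges over an interval of length at most $n\omega$. A gap of at least $2t\ge2\omega>0$ forces $\Delta_m(P,Q)\ge2t/(n\omega)$. Equation (A2) and Lemma 2, with $\eta=\omega$, give the upper bound. The case $\omega=0$ is trivial.

For the lower bound, take pairs approaching the supremum that defines $\omega$, and mix them with $\lambda=1/40$. Their gaps approach $\omega/40$, while $\Delta_m\le1/(40n)<1/(4\pi^2n)$. An estimator with error smaller than $\omega/80$ would distinguish such a pair, contradicting Theorem 1. ∎

### 5. Proofs of Theorem 3 and Corollary 2

Put $M=\lfloor m/2\rfloor$. For a given class of noise laws, let $h(t)$ be the divergence $\Delta_M$ between the families with $\phi\in[-4t,-t]$ and with $\phi\in[t,4t]$. Translating both families does not change it.

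**Lemma 3.** *Let the noise be symmetric with variance at most $\sigma^2\le1$, and let $m\ge2$.*

1. *For $0<t\le1/4$, we have $h(t)\gtrsim\min\{mt,\ t^2/\sigma^2,\ 1\}$.*
2. *Let $n\eta\ge\sigma+1/m$. Suppose that $h(t)\gtrsim t/(n\eta)$ whenever $\eta\le t\le1/4$ and $t\lesssim n\eta$. Then a protocol with $m$ calls estimates any $\phi$ to error $O(\eta)$ with probability $3/4$.*

*Proof.* (1) Put $\rho^2=\sigma^2+16t^2$ and $k=\min\{M,\max(1,\lfloor1/\rho\rfloor)\}$. Then $k\sigma\le1$ and $4kt\le1$. Take $f=(\mu/k)\sin kx$ with $0<\mu\le k$.

For $\phi\in[t,4t]$, we have $\mathbb E\cos k\gamma\ge1/2$ and $\sin k\phi\ge\frac45kt$. Symmetry then gives

$$
\mathbb Ef=\frac\mu k\sin(k\phi)\,\mathbb E\cos k\gamma\ge\frac25\mu t,\qquad\mathbb Ef^2\le\mu^2\rho^2 .
$$

The mirrored bounds hold for negative $\phi$, so

$$
h(t)\ge\tfrac45\mu t-2\mu^2\rho^2. \tag{A3}
$$

Choosing $\mu=\min\{k,t/(5\rho^2)\}$ gives $h(t)\ge\frac25\mu t$. Since $k\ge\min\{M,1/(2\rho)\}$ and $t\le\rho$, this is $\gtrsim\min\{mt,t^2/\rho^2\}$.

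(2) Standard phase estimation [19] on one gate, together with Chebyshev's inequality for its perturbation, locates $\phi$ within $r=C_0(\sigma+1/m)$ with probability $0.9$. Here $C_0$ is universal.

If this radius exceeds $1$, instead measure $U_{\phi_j}|+\rangle$ once in the $X$ basis and once in the $Y$ basis, for a constant number $n_0$ of gates. Because $\mathbb E\cos\gamma_j\ge1/2$, this locates $\phi$ within $r=1$ with probability $0.9$.

In both cases $r\le1$ and $r\lesssim n\eta$. If $n\ge2n_0$, apply Lemma 2 to the remaining gates. If $n<2n_0$, then either the first estimate already has error $O(\eta)$, or $\eta\gtrsim1$ and any output will do. ∎

*Upper bound in Theorem 3.* Put $\eta=\sigma/\sqrt n+1/(nm)$. For $\eta\le t\lesssim n\eta$, each of $mt$, $t^2/\sigma^2$ and $1$ is $\gtrsim t/(n\eta)$. Lemma 3 therefore gives error $O(\eta)$ with probability $3/4$, for every $n\ge1$. Apply this to $\lceil8L\rceil\le n$ disjoint blocks of $\Theta(n/L)$ gates, and combine the estimates by Fact 3.

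*First lower bound.* Take the noise density $p(x)=\sigma^{-1}\cos^2(\pi x/2\sigma)$ on $[-\sigma,\sigma]$. Since $\int((\sqrt p)')^2=\pi^2/(4\sigma^2)$, for $0<t\le\sigma/2$ we have

$$
J:=\int\sqrt{p(x)p(x-t)}\,dx\ge1-\frac{\pi^2t^2}{8\sigma^2}\ge e^{-\pi^2t^2/(4\sigma^2)} .
$$

Even if all phases are revealed, any test between $\phi=0$ and $\phi=t$ has an error probability of at least $J^{2n}/4$ under one of them [14]. For $t=(\sigma/\pi)\sqrt{L/(2n)}$, this is at least $\delta^{1/4}/4>\delta$. So the estimation error is at least $t/2$.

*Second lower bound.* Fix any noise law, and suppose that error $\eta\le\pi/4$ is guaranteed. A larger $\eta$ already exceeds $L/(nm)$. By Fact 4, the probability of $|\widehat\phi|\le\eta$, averaged over the noise, lies in $\mathcal T_{nm}$ as a function of $\phi$. It is at least $1-\delta$ at $\phi=0$, and at most $\delta$ for $2\eta<|\phi|\le\pi$.

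Its even part is a polynomial of degree at most $nm$ in $\cos\phi$, bounded by $\delta$ on $[-1,\cos2\eta]$. Rescaling this interval and applying Fact 1(2) gives

$$
1-\delta\le\delta\cosh\big(nm\operatorname{arcosh}(1+2\tan^2\eta)\big)\le\delta e^{2nm\tan\eta}\le\delta e^{4nm\eta}.
$$

Thus $\eta\gtrsim L/(nm)$. ∎

*Proof of Corollary 2.* Run Lemma 1 with a degree-one function $f$ for $M$ shots on the same gates, and multiply the average outcome by $\sqrt M$. With $F=\sqrt Mf$, the result has conditional mean $\sum_jF(\phi_j)$ and conditional variance at most $10+\frac32\sum_jF(\phi_j)^2$.

The test of Theorem 1 therefore accepts degree-one functions bounded by $\sqrt M$. So Eq. (A3) is available with $k=1$ and $\mu\le\sqrt M$, which gives Lemma 3(1) with $\sqrt m$ in place of $m$. Repeated $X$ and $Y$ measurements of one gate give an initial error $O(\sigma+1/\sqrt m)$. The constant-confidence part of the upper bound above now applies with $\sqrt m$ in place of $m$. ∎

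### 6. Proof of Theorem 4

**Lemma 4 (Edge polynomial).** *Let the noise be uniform on $[-a,a]$, with $a\le1$. Let $k\ge1$ and $D\ge4$ be integers with $9kD\le M$. Put $\kappa=\min(1,3ka)$ and $w=\kappa/(kD^2)$. For $0<t\le w/8$,*

$$
h(t)\ge\frac t{6a}\min\Big\{\frac t{36w},\ \Big(\frac\kappa8\Big)^D\Big\}.
$$

*Proof.* Define

$$
q(y)=\prod_{l=1}^{D-1}\Big(1+\frac y{\sin^2(l\pi/D)}\Big),\qquad\text{so that}\qquad q(-\sin^2\vartheta)=\Big(\frac{\sin D\vartheta}{D\sin\vartheta}\Big)^2 .
$$

The second form gives $0\le q(y)\le\min\{1,1/(D^2|y|)\}$ on $[-1,0)$. The identities $\sum_l\sin^{-2}(l\pi/D)=(D^2-1)/3$ and $\prod_l\sin(l\pi/D)=D/2^{D-1}$ give, for all real $y$,

$$
|q(y)-1|\le e^{D^2|y|/3}-1,\qquad|q(y)|\le\frac{(4+4|y|)^D}{D^2}.
$$

Now put

$$
g(u)=q\Big(\frac{\sin ku}\kappa\Big)\Big(\frac{\sin2ku}{4k\sin(u/2)}\Big)^{4D}.
$$

The second factor is a power of a Fejér kernel and lies in $[0,1]$. Thus $g\in\mathcal T_{9kD}$ and $\|g\|\le(8/\kappa)^D$. We need two local bounds.

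First, let $|u|\le w/2$. The first factor differs from $1$ by at most $e^{1/6}-1$. The second is at least $1-\frac83Dk^2u^2\ge0.98$. Hence $3/4\le g(u)\le2$.

Second, we claim that

$$
|g(u)|\le\min\Big\{1,\frac{\pi w}{2|u|}\Big\}\qquad\text{for }-3a\le u<0 .
$$

If $k|u|\le\pi/2$, the argument of $q$ lies in $[-1,0)$ and has modulus at least $2k|u|/(\pi\kappa)$, which gives the claim. Otherwise $\kappa=1$, and the first factor has modulus at most $8^D/D^2$. Since $|u|\le\pi$, the second factor is at most $(\pi/(4k|u|))^{4D}\le16^{-D}\pi/(2k|u|)$. The claim follows again.

Note that $w\le3a/16$. For $|\phi|\le w/2$ and $x$ uniform on $[\phi-a,\phi+a]$, the two bounds imply

$$
\frac{d}{d\phi}\mathbb E\,g(x-a)=\frac{g(\phi)-g(\phi-2a)}{2a}\ge\frac{3/4-3\pi/32}{2a}\ge\frac1{6a},
$$

$$
\mathbb E\,g(x-a)^2\le\frac{2w+\pi w}{2a}\le\frac{3w}a .
$$

Taking $f(x)=\lambda g(x-a)$ with $\lambda\le(\kappa/8)^D$ gives $h(t)\ge\lambda t/(3a)-6\lambda^2w/a$. Choose $\lambda$ to be the minimum in the statement. ∎

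*Upper bound.* Write $\eta=\eta_{\rm U}$, and note that $n\eta\ge a+1/m$. By Lemma 3(2) with $\sigma=a$, it suffices to prove $h(t)\gtrsim t/(n\eta)$ for $\eta\le t\le1/4$ with $t\lesssim n\eta$.

Lemma 3(1) already gives this if $t>a/200$. It also does so if $d+b<1000$, since then $\eta^2\gtrsim a^2/n$. So assume $t\le a/200$ and $d+b\ge1000$. Then $m\ge\max(d,b)\ge500$. By Lemma 4, it remains to find admissible $k,D$ such that

$$
t\le\frac w8,\qquad\frac tw\gtrsim\frac a{n\eta},\qquad\Big(\frac8\kappa\Big)^D\lesssim\frac{n\eta}a. \tag{A4}
$$

Put $D_*=\max(4,\lfloor d/100\rfloor)$. For $4\le D\le D_*$, take $k_D=\lfloor m/(18D)\rfloor\ge m/(36D)$. The corresponding parameters satisfy

$$
w_D\asymp\frac a{D(D+b)},\qquad\frac8\kappa\le8+\frac{96D}b .
$$

All these choices meet the last condition of Eq. (A4). If $d<400$, then $D=4$ and $b>600$, so $(8/\kappa)^D=O(1)$. If $d\ge400$, put $R=(2+d/b)^d$, which lies between $2^d$ and $n/(1+b)$. Since $8/\kappa\le8+d/b\le(2+d/b)^3$,

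$$
\Big(\frac8\kappa\Big)^D\le R^{1/4}\lesssim\frac{\sqrt R}d\le\sqrt{\frac n{d(d+b)}}\le\frac{n\eta}a .
$$

Suppose first that $t\le w_4/8$. Take the largest $D\le D_*$ with $t\le w_D/8$.

- If $D=D_*$, then $t/w_D\gtrsim\eta\,d(d+b)/a\ge a/(n\eta)$.
- If $D<D_*$, then $t>w_{D+1}/8\gtrsim w_D$, so $t/w_D\gtrsim1\ge a/(n\eta)$.

Suppose instead that $t>w_4/8$. Then $w_4<3a/16$, which forces $w_4=1/(16k_4)$. Take $D=4$ and $k=\lfloor1/(128t)\rfloor$. We have $1\le k<k_4$ and $3ka\ge1$. Hence $\kappa=1$ and $8t\le w\le16t$, and Eq. (A4) holds in this case too.

*Lower bound.* Let $P_t$ be uniform on $[t-a,t+a]$. For $f\in\mathcal T_m$ with $\|f\|\le1$, put $V=\mathbb E_{P_0}f^2+\mathbb E_{P_t}f^2$ and

$$
G=\mathbb E_{P_t}f-\mathbb E_{P_0}f=\frac1{2a}\int_0^t\big[f(a+u)-f(-a+u)\big]\,du .
$$

We have $G\le t/a$, and $G\le mt$ by Fact 1(1). So $\Delta_m(P_0,P_t)\le1/(40n)$ for $t=a/(40n)$ and for $t=1/(40nm)$.

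For the remaining term, let $t\le a$ and $I=[-a,a+t]$. Then $G\le(t/a)\max_I|f|$ and $\int_If^2\le2aV$. Put

$$
D=3(d+1),\qquad\ell=\min\Big\{a,\frac D{10m}\Big\},\qquad R'=\Big(2+\frac{d+1}b\Big)^{d+1}.
$$

The definition of $d$ gives $R'\ge\max\{2^{d+1},\,n/(1+b)\}$.

Choose a subinterval of $I$ of length $\ell$ containing a maximum of $|f|$ on $I$. On it, by Fact 1(1), the Taylor polynomial of degree $D-1$ at the midpoint approximates $f$ to within

$$
\frac{(m\ell/2)^D}{D!}\le\Big(\frac{em\ell}{2D}\Big)^D\le R'^{-3}.
$$

The last step uses $2D/(em\ell)\ge(D/b+10)/e\ge2+(d+1)/b$. Fact 1(3) now gives

$$
\max_I|f|\le D\sqrt{\frac{2aV}\ell}+2DR'^{-3}.
$$

Maximizing $G-V$ over $V\ge0$ yields

$$
\Delta_m(P_0,P_t)\le\frac{t^2D^2}{2a\ell}+\frac{2tD}{aR'^3}.
$$

Set $t=ca/\sqrt{nd(d+b)}$ with $c\le1$. The first term is $O(c^2/n)$, because $D^2/(a\ell)\le D(D+10b)/a^2$. The second is at most $2cDR'^{-5/2}/n=O(c/n)$, because $n/(d(d+b))\le R'$ and $R'\ge2^{d+1}$. For a small universal $c$, we again have $\Delta_m\le1/(40n)$.

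In each of the three cases, Theorem 1 rules out an estimation error smaller than $t/2$. The largest of the three values of $t$ is $\gtrsim\eta_{\rm U}$. ∎

## References

[1] R. Ruiz, A. Luongo, S. Ramos-Calderer and J. I. Latorre, *Coherent consensus for the estimation and classification of phases*, arXiv:2610.09865.

[2] B. L. Higgins et al., *Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements*, arXiv:0809.3308.

[3] S. Kimmel, G. H. Low and T. J. Yoder, Phys. Rev. A **92**, 062315 (2015).

[4] C. Ortiz Marrero, R. J. Tang and N. Wiebe, *Encoded quantum signal processing for Heisenberg-limited metrology*, arXiv:2603.22798.

[5] N. S. Mande and R. de Wolf, *Tight bounds for quantum phase estimation and related problems*, ESA 2023.

[6] L. Markovich, A. Almasi, S. Zeytinoğlu and J. Borregaard, *Quantum memory assisted observable estimation*, Quantum **9**, 1655 (2025).

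[7] K. Oshio, K. Wada and N. Yamamoto, *Near-Heisenberg-limited parallel amplitude estimation with logarithmic depth circuit*, arXiv:2508.06121.

[8] J. Hu, T. Li, X. Wang, Y. Xue, C. Zhang and H. Zhong, *Quantum non-identical mean estimation*, arXiv:2405.12838.

[9] D. Motlagh and N. Wiebe, *Generalized quantum signal processing*, PRX Quantum **5**, 020368 (2024).

[10] X. Lu, Y. Liu and H. Lin, *Quantum signal processing and quantum singular value transformation on $U(N)$*, Quantum **10**, 2048 (2026).

[11] S. Prabhu, V. Kremenetski, S. A. Khan, R. Yanagimoto and P. L. McMahon, *Exponential advantage in quantum sensing of correlated parameters*, arXiv:2504.21745.

[12] A. Taherpour, A. Sadeghi and G. B. Giannakis, *Bayes-optimal quantum computational sensing via convex spectral design*, arXiv:2611.10146.

[13] S. Zhou and L. Jiang, *Asymptotic theory of quantum channel estimation*, PRX Quantum **2**, 010343 (2021).

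[14] L. Le Cam, *Asymptotic Methods in Statistical Decision Theory* (Springer, 1986); A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

[15] D. L. Donoho and R. C. Liu, *Geometrizing rates of convergence, II*, Ann. Statist. **19**, 633 (1991).

[16] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).

[17] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[18] M. Sion, Pacific J. Math. **8**, 171 (1958).

[19] R. Cleve, A. Ekert, C. Macchiavello and M. Mosca, Proc. R. Soc. A **454**, 339 (1998).
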